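# Decay instability and long-wave dynamics in coherently coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional two-component condensate with Raman and spin-orbit coupling has a gapped and a gapless branch of excitations. We prove that the long wave-short wave resonance does not stabilize the upper branch. Outside a discrete set of wave numbers, small wave trains decay into two other waves at a rate linear in their amplitude. Without spin-orbit coupling this occurs beyond the resonance, and with it throughout the branch. For the lower branch we prove that long waves obey the Korteweg-de Vries, Gardner or quartic Korteweg-de Vries equation over the full nonlinear time scale, provided the Landau velocity is the sound velocity. We give error bounds and show that the corresponding solitons persist for all times.

## I. INTRODUCTION

Raman lasers can couple two hyperfine states of a Bose-Einstein condensate and tie the spin of the atoms to their momentum [1]. The coupling locks the relative phase of the components, so that one branch of the Bogoliubov spectrum acquires a gap while the other remains sonic [2].

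Congy, Kamchatnov and Pavloff [3] studied weakly nonlinear waves on both branches by formal multiscale expansions. For the upper branch they found a modulational instability, and concluded that wave trains are stable beyond a long wave-short wave (LWSW) resonance. They found the lower branch to be stable, and derived for it the Korteweg-de Vries (KdV) equation or, for special parameters, the Gardner or quartic KdV equation.

An envelope equation only tests perturbations close to the carrier wave. A wave train may also decay into two distant waves, a classical mechanism [4] that corresponds to a collision of modes with opposite energy signs [5]. For equal interaction constants and no spin-orbit coupling, the model reduces to the Manakov system, whose counterflows are known to be unstable [6]. Related work treats uniform Josephson oscillations [7] and the quantum damping of phonons [8].

The KdV limit has been proved for the scalar Gross-Pitaevskii equation [9,10,11] and for systems with only gapless modes [12]. A partial justification of the modified KdV limit of scalar equations is given in Ref. [13]. These results do not cover a system with a gapped branch.

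Our aim is to replace both conclusions of Ref. [3] by proofs. The first is overturned. The second is established for long waves, with a corrected quartic coefficient, and is shown to fail for short ones. We borrow the use of the energy in the sonic frame from Refs. [9,10], the weak-strong comparison from Ref. [14], and the variational argument for solitons from Ref. [15].

Section II presents the model. The decay of wave trains is studied in Sec. III and summarized in Sec. III E. Long waves are studied in Sec. IV and summarized in Sec. IV E. We conclude in Sec. V, and two auxiliary arguments are given in Appendices A and B.

## II. THE MODEL AND ELEMENTARY EXCITATIONS

In units $\hbar=m=1$ the equations of Ref. [3] are

$$
i\partial_t\psi_{\uparrow,\downarrow}=\Big[\tfrac12(-i\partial_x\mp k_0)^2+\alpha_1|\psi_{\uparrow,\downarrow}|^2+\alpha_2|\psi_{\downarrow,\uparrow}|^2\Big]\psi_{\uparrow,\downarrow}+\tfrac{\Omega}{2}\psi_{\downarrow,\uparrow}.\tag{1}
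$$

We take $k_0\ge0$, denote the background density by $\rho_0$, and write

$$
g_{1,2}=(\alpha_1\pm\alpha_2)\rho_0,\qquad D=\Omega+g_2,\qquad h=1-2k_0^2/D,\qquad E=E_k=k^2/2 .
$$

Define $\Psi=(\psi,\chi)^t$ by $\psi_\uparrow-\psi_\downarrow=\sqrt{2\rho_0}\,e^{-i\mu t}\psi$ and $\psi_\uparrow+\psi_\downarrow=\sqrt{2\rho_0}\,e^{-i\mu t}\chi$, with $\mu=(k_0^2+g_1-\Omega)/2$. Then $i\Psi_t=\delta H/\delta\Psi^*$, where

$$
H=\int\Big[\tfrac12|\Psi_x|^2-2k_0\,\mathrm{Im}(\psi^*\chi_x)+\Omega|\chi|^2+\tfrac{g_1}{4}(n-1)^2+\tfrac{g_2}{4}s^2\Big]dx,\tag{2}
$$

$n=|\Psi|^2$ and $s=2\,\mathrm{Re}(\psi^*\chi)$. The zero-momentum state (phase III) is $\Psi_0=(1,0)^t$. Throughout we assume

$$
g_1>0,\qquad\Omega>0,\qquad D>2k_0^2,\qquad\sqrt2\,k_0<\sqrt\Omega+\sqrt{g_1}.\tag{3}
$$

An elementary excitation has the form $\delta\Psi=A\,\mathbf Ue^{i\beta}+A^*\mathbf Ve^{-i\beta}$, with $\beta=kx-\omega t$ and real $\mathbf U,\mathbf V$. The vectors $\mathbf X=(U_1+V_1,U_2-V_2)$ and $\mathbf Y=(U_1-V_1,U_2+V_2)$ satisfy $\omega\mathbf Y=L_+\mathbf X$ and $\omega\mathbf X=L_-\mathbf Y$, where

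$$
L_+=\begin{pmatrix}E+g_1&-k_0k\\-k_0k&E+\Omega\end{pmatrix},\qquad L_-=\begin{pmatrix}E&-k_0k\\-k_0k&E+D\end{pmatrix}.\tag{4}
$$

Conditions (3) make both matrices positive for $k\ne0$. We normalize $|\mathbf U|^2-|\mathbf V|^2=1$, so that the amplitudes $A$ are canonical variables.

The two branches $\omega_\pm(k)$ solve $\mathcal D(k,\omega)\equiv\det(L_-L_+-\omega^2)=0$. For $k\to+\infty$ one has $\omega_\pm=E\pm k_0k+O(1)$. For $k\to0^+$ one has $\omega_-=ck+c_3k^3+\dots$, with $c^2=g_1h/2$. Expanding the determinant gives $\mathcal D(k,ck)=E^2\Lambda(E)$, where $\Lambda(E)=E^2+\Lambda_1E+\Lambda_0$ and

$$
\Lambda_1=\Omega+D-4k_0^2+g_1(1-2h),\qquad
\Lambda_0=8\Omega Dcc_3=\Omega Dh+\frac{2k_0^2}{D}\big[\Omega g_1-h(D+g_1)^2\big].\tag{5}
$$

In Sec. IV only, we also assume

$$
\Lambda(E)>0\quad\text{for all }E\ge0.\tag{L}
$$

This means that $c_3>0$ and $\omega_\pm(k)>c|k|$ for $k\neq0$, so that the Landau velocity is $c$.

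## III. DECAY OF WAVE TRAINS

Below, a set of wave numbers is called discrete if it has no accumulation point inside the open interval considered.

### A. Periodic wave trains

Let $\omega(k)$ be either branch, with $k>0$. Suppose that $\omega_+(k)\ne\omega_-(k)$ and that $\omega_\pm(jk)\neq j\omega(k)$ for all $j\ge2$. This excludes only a discrete set. Indeed, the branches cross at most once, finitely many $j$ matter on a compact interval, and each mismatch is analytic and nonzero at large $k$.

We look for $2\pi$-periodic solutions $\Psi(\beta)$ with real Fourier coefficients, a property that the equations preserve. On this space the linearized operator is symmetric and Fredholm. On constants it reduces to the invertible matrix $\mathrm{diag}(g_1,D)$, so at $\omega=\omega(k)$ its kernel is one-dimensional. Its derivative with respect to $\omega$, evaluated on the kernel, is proportional to $|\mathbf U|^2-|\mathbf V|^2=1$.

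These are the hypotheses of the theorem on bifurcation from a simple eigenvalue [16]. It yields exact wave trains, analytic in a small real amplitude $A$:

$$
\Psi=\Psi_0+A(\mathbf Ue^{i\beta}+\mathbf Ve^{-i\beta})+O(A^2),\qquad\omega=\omega(k)+O(A^2).\tag{6}
$$

The frequency has no linear term because $\beta\to\beta+\pi$ changes the sign of $A$.

### B. Growth rate at order $A$

Two daughter modes $(k_1,\omega_1)$ and $(k_2,\omega_2)$ resonate with the carrier if

$$
k=k_1+k_2,\qquad\omega(k)=\omega_1+\omega_2.\tag{7}
$$

They interact through the cubic part of Eq. (2), whose density is

$$
\mathcal H_3=g_1\,\mathrm{Re}(\delta\psi)\;\delta\Psi^\dagger\delta\Psi+g_2\,\mathrm{Re}(\chi)\;\delta\Psi^\dagger\sigma_x\delta\Psi.\tag{8}
$$

Let $T$ be the coefficient of $AA_1^*A_2^*$ in $\mathcal H_3$. It is real.

Linearize about the wave train (6) in its rest frame. The resulting operator $\mathcal L_0+A\mathcal L_1+O(A^2)$ has periodic coefficients. On Bloch waves with wave numbers $l\in k_1+k\mathbb Z$, it is an analytic family with compact resolvent. The eigenvalues of $\mathcal L_0$ are $-i[\omega'-l\omega(k)/k]$, where $\mathcal D(l,\omega')=0$. They are semisimple if no $l$ vanishes. By Eq. (7), mode 1 and the conjugate of mode 2 share an eigenvalue $\lambda_0$.

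We require the following:

**(N)** $k_1$ is not a multiple of $k$, and $\mathcal L_1$ couples neither of these two modes to a third mode with eigenvalue $\lambda_0$.

The operator $\mathcal L_1$ shifts wave numbers by $\pm k$. The second requirement therefore holds if the daughter frequencies are simple roots of $\mathcal D$ and $\mathcal D(k+k_j,\omega(k)+\omega_j)\neq0$ for $j=1,2$.

A semisimple eigenvalue with eigenprojection $\Pi$ splits into $\lambda_0+A\lambda_1+o(A)$, where $\lambda_1$ runs over the eigenvalues of $\Pi\mathcal L_1\Pi$ [17]. Under (N) the two modes span an invariant block of this matrix. Hamilton's equations give the block as $i\dot A_1=TAA_2^*$, $i\dot A_2=TAA_1^*$. Hence there is an eigenvalue with real part

$$
\Gamma=|T|A+o(A).\tag{9}
$$

It remains to find resonances for which $T\ne0$ and (N) holds.

### C. The case $k_0=0$

Here $\omega_-=\sqrt{E(E+g_1)}$ is a density mode and $\omega_+=\sqrt{(E+\Omega)(E+D)}$ is a spin mode. We keep these labels if the curves cross. The function $\omega_+$ is strictly convex, and so is $\omega_-$ for $k>0$. The modes are given by $U_1\pm V_1=\tilde\Delta_k^{\mp1/2}$ and $U_2\pm V_2=\Delta_k^{\mp1/2}$ respectively, where

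$$
\tilde\Delta_k=\frac{\omega_-(k)}{E_k},\qquad\Delta_k=\frac{\omega_+(k)}{E_k+\Omega},\qquad\Delta_k^2-1=\frac{g_2}{E_k+\Omega}.
$$

We write $\omega_0=\sqrt{\Omega D}$ and $d=g_1-\Omega-D$, so that $\omega_-(k)-\omega_+(k)\to d/2$ at large $k$.

**Upper branch.** Let $0\le g_2\le g_1$, and let $k>k_{\rm LWSW}$, where $\omega_+'(k_{\rm LWSW})=c$. For $q\geq 0$, the function

$$
\omega_+(k)-\omega_+(k-q)-\omega_-(q)
$$

is strictly concave. It vanishes at $q=0$ with positive slope. It is negative at $q=k$, because $\omega_+^2(k)-\omega_-^2(k)-\omega_0^2=-dE\le2\Omega E<2\omega_0\,\omega_-(k)$. It thus has one root $q\in(0,k)$, which is simple and hence analytic in $k$.

The carrier therefore resonates with a phonon $q$ and a spin wave $p=k-q$. Equation (8) gives

$$
T=\frac{g_1(1+\Delta_k\Delta_p)+2g_2-g_2\tilde\Delta_q(\Delta_p-\Delta_k)}{4\sqrt{\Delta_k\Delta_p\tilde\Delta_q}}.\tag{10}
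$$

This is positive if $g_2=0$. If $g_2>0$, we use $\omega_+=g_2\Delta/(\Delta^2-1)$ and $\tilde\Delta_q=(E_q+g_1)/[\omega_+(k)-\omega_+(p)]$ to obtain

$$
g_2\tilde\Delta_q(\Delta_p-\Delta_k)=\frac{(E_q+g_1)(\Delta_k^2-1)(\Delta_p^2-1)}{1+\Delta_k\Delta_p}<g_1\Delta_k\Delta_p .
$$

The inequality follows from $E_q(\Delta_k^2-1)\le g_2\le g_1$. The numerator of Eq. (10) thus exceeds $g_1+2g_2$, and $T>0$.

We now check (N). Since $\mathcal H_3$ is even in $\chi$, the carrier couples density modes only to spin modes. Two conditions remain. The first is $\omega_+(k+q)\ne\omega_+(k)+\omega_-(q)$, which holds by convexity. The second is $\omega_-(k+p)\ne\omega_+(k)+\omega_+(p)$, or equivalently

$$
J(k)\equiv\omega_-(k+p)+\omega_-(k-p)-2\omega_+(k)\ne0 .
$$

For $k\to\infty$ the resonance condition gives $pq=O(1)$. The alternative $q\to0$ would require $kq\simeq cq$ and is impossible. Hence $p\to0$, $kp\to\omega_0+d/2$ and $J\to d$. If $d=0$, then $\omega_+^2=\omega_-^2+\omega_0^2$ and $J\simeq p^2-2\omega_0^2/k^2\simeq-\omega_0^2/k^2$. In both cases the analytic function $J$ is not identically zero, so its zeros are discrete.

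**Lower branch.** Let $g_2\neq0$. The equation $\omega_-(k)=2\omega_+(k/2)$ reads $\frac34E^2+dE=4\Omega D$ and has one positive root $k_*$. For $k>k_*$, convexity gives a unique pair of spin waves $p_1>p_2$ that resonates with a density carrier. The pair is analytic in $k$, and

$$
T=\frac{g_1(1-\Delta_{p_1}\Delta_{p_2})+2g_2+g_2\tilde\Delta_k(\Delta_{p_1}+\Delta_{p_2})}{4\sqrt{\Delta_{p_1}\Delta_{p_2}\tilde\Delta_k}}.\tag{11}
$$

As $k\to k_*$, both $p_j\to k/2$ and the numerator tends to $g_2[2+E_k/(E_{k/2}+\Omega)]\ne0$. So neither $T$ nor $\sin(\pi p_1/k)$ vanishes identically.

Condition (N) also requires $J_j\equiv\omega_+(k+p_j)-\omega_-(k)-\omega_+(p_j)\neq0$. At large $k$ one has $p_2\to0$, so $J_1\simeq k^2$ and

$$
J_2=\omega_+(k+p_2)+\omega_+(k-p_2)-2\omega_-(k)\to-d .
$$

If $d=0$, then $J_2>0$ by convexity, because $\omega_+>\omega_-$. All exceptions again form a discrete set.

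### D. The case $k_0\ne0$

The off-diagonal entries of $L_-L_+$ are $-k_0k(2E+\Omega)$ and $-k_0k(2E+g_1+D)$. They have the same sign, so the branches never cross and the modes are analytic for $k\ne0$. For $k<0$ both entries are positive, and the eigenvector of the lower branch has $X_1X_2<0$.

Consider an upper-branch carrier and two lower-branch daughters with $k_1=-q$ and $k_2=k+q$, where $q>0$. The resonance condition is

$$
F(k,q)\equiv\omega_+(k)-\omega_-(q)-\omega_-(k+q)=0 .
$$

One has $F(k,0)>0$, and $F\to-\infty$ as $q\to\infty$. For large $k$,

$$
F=k(2k_0-q)+k_0q-q^2/2-\omega_-(q)+O(1),
$$

and $\partial_qF=-k+O(1)$ for bounded $q$. There is then exactly one root. It is simple and tends to $2k_0$.

In this limit the carrier and mode 2 have $\mathbf V\to0$, with $\mathbf U\to(1,-1)/\sqrt2$ and $(1,1)/\sqrt2$ respectively. Equation (8) gives

$$
T\to\tfrac14(g_1-g_2)(X_1-X_2),\tag{12}
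$$

where $\mathbf X$ is the lower mode at wave number $-2k_0$. Since $X_1X_2<0$, this limit is nonzero whenever $\alpha_2\ne0$.

Condition (N) also holds at large $k$. Indeed $0<q<k$ and $\omega_\pm(k-q)<\omega_+(k)$, while $\omega_\pm(2k+q)\simeq2k^2$ exceeds $\omega_+(k)+\omega_2\simeq k^2$. The analytic function

$$
\mathcal T(k,q)=T\,\sin\frac{\pi q}{k}\prod_{j=1,2}\mathcal D\big(k+k_j,\omega_+(k)+\omega_j\big)
$$

is therefore nonzero at the root of $F$ for large $k$.

At smaller $k$ there may be several roots. Appendix A shows that, for every $k>0$ outside a discrete set, at least one of them has $\mathcal T\ne0$.

### E. Final result and discussion

We have proved the following statement.

> Assume Eq. (3) and one of the following:
>
> (a) upper branch, $k_0=0$, $0\le\alpha_2\le\alpha_1$ and $k>k_{\rm LWSW}$;
>
> (b) upper branch, $k_0\ne0$, $\alpha_2\ne0$ and $k>0$;
>
> (c) lower branch, $k_0=0$, $\alpha_1\neq\alpha_2$ and $k>k_*$.
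>
> Then, for every $k$ outside a discrete set, the wave train (6) is dynamically unstable for all sufficiently small $A>0$. It has a mode with growth rate $|T|A+o(A)$, where $T\ne0$.

In case (a), $k_{\rm LWSW}$ is the Cherenkov threshold at which the carrier starts to emit phonons. The modulational instability of Ref. [3], whose rate is of order $A^2$, does switch off there, but a faster instability takes its place. The envelope equation misses it because $q$ stays finite as $A\to0$. In case (b) the decay is faster than the modulational instability below the resonance as well.

As an example, take the background of the dark envelope soliton in Fig. 3 of Ref. [3]: $k_0=0$, $g_1=2.2$, $g_2=0.2$, $\Omega=2.5$ and $k=2.5$. The amplitude used there is $\Theta_0=A/\sqrt{\Delta_k}$. The resonance is at $q\simeq2.06$, and Eq. (10) gives $\Gamma\simeq1.0\,\Theta_0$. For $\Theta_0=0.3$ this leading-order rate is more than twice the nonlinear frequency shift $1.4\,\Theta_0^2$ that sets the time scale of the soliton.

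## IV. LONG WAVES IN THE LOWER BRANCH

We now assume (L) and work in the frame moving at velocity $c$. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

### A. Nonlinear sound velocity

Write $\Psi=e^{i\Phi}(R,a+ib)^t$, with $R=\sqrt{n-a^2-b^2}$, and set $\nu=n-1$ and $u=\Phi_x$. The momentum is $P=\int(\nu u+ab_x-ba_x)\,dx$. The motion is generated by

$$
K=H-cP=\int\Big[\tfrac12(R_x^2+a_x^2+b_x^2)+(u-c)(ab_x-ba_x)+2k_0bR_x+e\Big]dx,\tag{13}
$$

$$
e=\tfrac12nu^2-c\nu u-2k_0Rua+\Omega(a^2+b^2)+g_2R^2a^2+\tfrac14g_1\nu^2 .
$$

With $G=\delta K/\delta u$, the equations of motion are

$$
\nu_t=-G_x,\qquad u_t=-\partial_x\frac{\delta K}{\delta\nu},\qquad2a_t=\frac{\delta K}{\delta b},\qquad2b_t=-\frac{\delta K}{\delta a}.\tag{14}
$$

Both $K$ and $P$ are conserved.

For $b=0$ and small $\nu$, the function $e$ has a nondegenerate minimum $W(\nu)$ at $u=\bar u(\nu)$, $a=\bar a(\nu)$. In terms of $m=2Ra/n$,

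$$
e=\tfrac14g_1\nu^2-c\nu u+n\Big[\tfrac12u^2-k_0um+\tfrac\Omega2\big(1-\sqrt{1-m^2}\big)+\tfrac14g_2nm^2\Big].
$$

Set $D_n=\Omega+g_2n$ and $h_n=n(1-2k_0^2/D_n)$. Minimizing over $m$ and then over $u$ gives

$$
\bar u=\frac{c\nu}{h_n}+O(\nu^3),\qquad W=\frac{g_1\nu^2}{4}-\frac{c^2\nu^2}{2h_n}+n\Omega\Big(\frac{k_0c\,\nu}{D_nh_n}\Big)^4+O(\nu^6).\tag{15}
$$

The slopes of $\bar u$ and $\bar a$ at $\nu=0$ are $u_1=c/h$ and $a_1=k_0u_1/D$. We define the coefficients $\gamma_j$ by

$$
W''(\nu)=2u_1\sum_{j\ge1}\gamma_j\nu^j .
$$

Let $h',h'',h'''$ be the derivatives of $h_n$ at $n=1$. Equation (15) gives

$$
\gamma_1=\frac{3ch'}{2h}=\frac{3g_1}{4c}\Big(1-\frac{2\Omega k_0^2}{D^2}\Big),\qquad\bar u''(0)=-\frac{4\gamma_1}{3h}.\tag{16}
$$

The second relation is the key to the Gardner and quartic cases: the curve $\bar u(\nu)$ loses its curvature exactly when $\gamma_1$ vanishes.

If $\gamma_1=0$, then $h=-g_2/\Omega$, so $g_2<0$. Also $h''=2g_2/D$ and $h'''=-6g_2^2/D^2$, and

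$$
W=\frac{g_1}{8h}\Big[h''+\frac{g_1}{2\Omega h}\Big]\nu^4+\frac{g_1}{24h}\Big[h'''+\frac{3g_1}{2\Omega h}\Big(1-\frac{4g_2}{D}\Big)\Big]\nu^5+O(\nu^6).
$$

It follows that

$$
\gamma_2=\frac{3g_1}{8c|g_2|}\Big(g_1-\frac{4g_2^2}{D}\Big),\qquad\gamma_3\big|_{\gamma_2=0}=\frac{5c\,\Omega(\Omega-2g_2)}{D^2}>0 .\tag{17}
$$

The values of $\gamma_1$ and $\gamma_2$ agree with Ref. [3]. The expression for $\gamma_3$ in its arXiv version contains $(\Omega+g_2)^{9/2}$, whereas Eq. (17) requires $(\Omega+g_2)^{-5/2}$. Since $\gamma_3>0$, no further degeneracy can occur.

### B. The energy in the sonic frame

Introduce

$$
w=u-\bar u(\nu),\qquad z=a-\bar a(\nu),\qquad y=(\nu_x,w,z,z_x,b,b_x).
$$

The density in Eq. (13) is a polynomial of degree two in $(w,\nu_x,z_x,b_x)$, with coefficients smooth in $(\nu,z,b)$. The function $e$ is even in $b$ and stationary at $(\bar u,\bar a)$. The only term linear in $y$ is therefore $(\bar u-c)\bar a\,b_x$, and an integration by parts makes it quadratic. Taylor's formula then gives

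$$
K=\int\big[W(\nu)+y^t\,\mathbb A(\nu,z,b)\,y\big]dx,\qquad|G|\le C|y|,\tag{18}
$$

for small $(\nu,z,b)$, with a smooth symmetric matrix $\mathbb A$.

Let $Q=\int y^t\mathbb A(0)y\,dx$ and $\lambda=k_0+2ca_1$. Explicitly,

$$
Q=\int\Big[\tfrac18\nu_x^2+\tfrac12(a_1\nu_x+z_x)^2+\tfrac12b_x^2+b(\lambda\nu_x+2cz_x)+\tfrac12(w-2k_0z)^2+Dhz^2+\Omega b^2\Big]dx .
$$

Apart from the square containing $w$, this form acts on the Fourier transforms of $(\nu_x,iz,b)$ through the matrix

$$
\mathbb K(k)=\begin{pmatrix}m_0&a_1k/2&\lambda/2\\a_1k/2&E+Dh&ck\\\lambda/2&ck&E+\Omega\end{pmatrix},\qquad m_0=\tfrac18+\tfrac12a_1^2 .
$$

Its leading minors are $m_0$, $E/8+m_0Dh$ and $\det\mathbb K=\Lambda(E)/8$. By (L) all three are positive. After rescaling $z$ and $b$ by $\sqrt{1+k^2}$, the matrix also has positive definite limits as $k\to\pm\infty$. Hence, for some $\kappa>0$,

$$
Q\ge2\kappa\|y\|^2,\qquad m_0-\frac{\lambda^2}{4\Omega}=u_1c_3 .\tag{19}
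$$

The equality is the relation $\det\mathbb K(0)=\Lambda_0/8$.

### C. Bounds valid for all times

Fix $\ell\in\{1,2,3\}$ and put $\sigma=2/\ell$. For small $\epsilon$ define

$$
\xi=\epsilon x,\qquad\tau=\epsilon^3t,\qquad\nu=\epsilon^\sigma\mathcal N(\xi,\tau),\qquad\hat\gamma_j=\gamma_j\,\epsilon^{j\sigma-2}.
$$

The parameters may depend on $\epsilon$. We assume that they stay in a compact set on which (3) and (L) hold, and that $\hat\gamma_1,\dots,\hat\gamma_\ell$ stay bounded. Then

$$
W(\nu)=2u_1\epsilon^{2\sigma+2}\big[\mathcal W(\mathcal N)+O(\epsilon^\sigma|\mathcal N|^{\ell+3})\big],\qquad\mathcal W(N)=\sum_{j=1}^{\ell}\frac{\hat\gamma_jN^{j+2}}{(j+1)(j+2)},
$$

and similarly for $W'$.

We take initial data with $\nu,a,b\in H^3$ and $u\in H^2$. No bound on these norms is needed. The equation for $\Psi$ is semilinear, with a unitary linear part. After subtracting a smooth background of modulus one, Picard iteration gives an $H^3$ solution that persists as long as $\Psi$ is bounded.

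The only quantitative assumption is that, at $t=0$,

$$
r_0\equiv\epsilon^{1/2-\sigma}\|\nu\|\le M,\qquad r_1\equiv\epsilon^{-1/2-\sigma}\|y\|\le M,\tag{20}
$$

with $M$ independent of $\epsilon$.

At any time, $\sup|\nu|\le\epsilon^\sigma\sqrt{r_0r_1}$ and $\sup(|z|,|b|)\le\|y\|$. As long as $r_0$ and $r_1$ stay below any fixed bound, we therefore have, as $\epsilon\to0$,

$$
P=u_1\epsilon^{2\sigma-1}\big[r_0^2+O(\epsilon+\epsilon^\sigma)\big],\tag{21}
$$

$$
\epsilon^{-2\sigma-1}K\ge\kappa r_1^2-Cr_0^2\big[1+(r_0r_1)^{3/2}\big]-o(1),\tag{22}
$$

where $C$ does not depend on that bound.

Conservation of $P$ gives $r_0^2\le M^2+1$. The left side of Eq. (22) is conserved and is bounded by its initial value. Since $3/2<2$, this bounds $r_1$ in terms of $M$ and the parameters only. Choose the fixed bound larger than these two values. By continuity it is never reached when $\epsilon$ is small.

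The solution is thus global, $\psi$ never vanishes, and $r_0,r_1\le C$ for all $t$. In particular $\mathcal N$ is bounded in $H^1$ and in $L^\infty$, uniformly in time.

### D. Comparison with the generalized KdV equation

Let $N$ be a solution, bounded in $C([0,\tau_0];H^4)$, of

$$
N_\tau+\partial_\xi\mathcal W'(N)-c_3N_{\xi\xi\xi}=0 .\tag{23}
$$

Such solutions exist for all $H^4$ data and every $\tau_0$, because the nonlinearity is subcritical [18].

Put $f=N(\epsilon x,\epsilon^3t)$ and $\phi=f_x$. Then $\sup(|\phi|+|\phi_x|)=O(\epsilon)$, $\|\partial_x^j\phi\|=O(\epsilon^{j+1/2})$ for $j\le2$, and $\|\phi_t\|=O(\epsilon^{7/2})$. Equation (14) gives

$$
\frac d{dt}\int(u+u_1\nu)f=\int(u+u_1\nu)f_t+\int\Big(\frac{\delta K}{\delta\nu}+u_1G\Big)\phi .\tag{24}
$$

To evaluate the last integral, we vary $K$ in the direction

$$
\delta\nu=\phi,\qquad\delta w=\delta z=0,\qquad\delta b=b_1\phi_x,\qquad b_1=-\lambda/(2\Omega).
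$$

In the original variables, Eq. (14) gives

$$
\delta K=\int\Big(\frac{\delta K}{\delta\nu}+\bar u'(\nu)G\Big)\phi-2\int\bar a'(\nu)b_t\,\phi+2b_1\int a_t\phi_x .\tag{25}
$$

We next compute the same variation from Eq. (18). In $\delta Q$ the terms in $b\phi_x$ cancel by the choice of $b_1$, and Eq. (19) leaves

$$
\delta Q=2u_1c_3\int\nu_x\phi_x+\int\big[b_1b_x-(a_1+2cb_1)z\big]\phi_{xx}.
$$

The last integral is $O(\epsilon^{\sigma+3})$. The dependence of $\mathbb A$ on its arguments adds $O(\epsilon^\sigma\|y\|\|\delta y\|+\epsilon\|y\|^2)=O(\epsilon^{2\sigma+2})$. Thus

$$
\delta K=\int\big[W'(\nu)\phi+2u_1c_3\nu_x\phi_x\big]+O\big(\epsilon^{\sigma+2}(\epsilon+\epsilon^\sigma)\big).\tag{26}
$$

The last integral of Eq. (24) differs from $\delta K$ by three terms. The first is controlled by Eq. (16) and by $\gamma_1=O(\epsilon^{2-\sigma})$:

$$
\Big|\int(\bar u'(\nu)-u_1)G\phi\Big|\le C\big(|\gamma_1|\epsilon^\sigma+\epsilon^{2\sigma}\big)\|y\|\|\phi\|=O\big(\epsilon^{\sigma+2}(\epsilon+\epsilon^{2\sigma-1})\big).
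$$

For the other two we use $\nu_t=-G_x$:

$$
\int\bar a'b_t\phi=\frac d{dt}\int\bar a'b\phi-\int\bar a'b\phi_t-\int G\,\partial_x(\bar a''b\phi),\qquad
\int a_t\phi_x=\frac d{dt}\int a\phi_x+\int a_x\phi_t .
$$

The quantities under $d/dt$ are $O(\epsilon^{\sigma+1})$. The remaining integrals are $O(\epsilon^{\sigma+4}+\epsilon^{2\sigma+2})$. Finally, $\|u-u_1\nu\|=O\big((\epsilon+\epsilon^\sigma)\epsilon^{\sigma-1/2}\big)$.

We integrate Eq. (24) in time and divide by $2u_1\epsilon^{\sigma-1}$. With $\varrho=\epsilon+\epsilon^\sigma+\epsilon^{2\sigma-1}$, the result for $\tau\le\tau_0$ is

$$
\Big[\int\mathcal NN\,d\xi\Big]_0^\tau=\int_0^\tau\!\!\int\big[\mathcal NN_\tau+\mathcal W'(\mathcal N)N_\xi+c_3\mathcal N_\xi N_{\xi\xi}\big]d\xi\,d\tau'+O(\varrho).
$$

On inserting Eq. (23), the dispersive terms cancel. Since $N_\xi[\mathcal W'(N)-\mathcal W''(N)N]$ is a total derivative, the inner integral equals

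$$
\int N_\xi\big[\mathcal W'(\mathcal N)-\mathcal W'(N)-\mathcal W''(N)(\mathcal N-N)\big]d\xi=O\big(\|\mathcal N-N\|^2\big).
$$

The norm $\|N\|$ is constant. By Eq. (21), $\|\mathcal N\|^2=r_0^2$ is constant up to $O(\varrho)$. Expanding $\|\mathcal N-N\|^2$ and applying Gronwall's lemma gives

$$
\sup_{0\le\tau\le\tau_0}\|\mathcal N-N\|^2\le C\big(\|\mathcal N(0)-N(0)\|^2+\varrho\big).\tag{27}
$$

### E. Final result and discussion

We have proved the first two parts of the following statement. The third is proved in Appendix B.

> Under the hypotheses of Sec. IV C, and for small $\epsilon$:
>
> (i) The solution of Eq. (1) is global, and $r_0$ and $r_1$ remain bounded for all times.
>
> (ii) For every $\tau_0$, the density obeys Eq. (27) up to $t=\tau_0/\epsilon^3$, with $C$ independent of $\epsilon$.
>
> (iii) Suppose that the parameters and the $\hat\gamma_j$ converge as $\epsilon\to0$. Let $\mathcal E(N)=\int[\frac12c_3N_\xi^2+\mathcal W(N)]d\xi$ be the limiting energy, and suppose that its infimum $I$ at fixed $\|N\|^2=M_0$ is negative. Then the set $\mathcal S$ of minimizers, which are solitons of Eq. (23), is not empty. If $\mathcal N(0)\to S\in\mathcal S$ in $L^2$ and $K=2u_1\epsilon^{2\sigma+1}[I+o(1)]$, then the $L^2$ distance from $\mathcal N(\tau)$ to $\mathcal S$ tends to zero uniformly for all $\tau$.

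The three regimes are listed below. The last column is the error in Eq. (27) for $\mathcal N(0)=N(0)$. We do not claim that these rates are optimal.

| Equation | Amplitude | Condition | $L^2$ error |
|---|---|---|---|
| $\ell=1$: KdV | $\epsilon^2$ | none | $\epsilon^{1/2}$ |
| $\ell=2$: Gardner | $\epsilon$ | $\gamma_1=O(\epsilon)$ | $\epsilon^{1/2}$ |
| $\ell=3$: quartic KdV | $\epsilon^{2/3}$ | $\gamma_1=O(\epsilon^{4/3})$, $\gamma_2=O(\epsilon^{2/3})$ | $\epsilon^{1/6}$ |

The $H^1$ bound makes the convergence uniform in $\xi$ as well. The initial state need not lie exactly on the lower branch: Eq. (20) allows gapped and counter-propagating waves of relative size $\epsilon$.

Condition (L) is met in all three regimes. It holds for the parameters of Fig. 2 of Ref. [3], where $\Lambda_0\simeq1.21$ and $\Lambda_1\simeq2.26$. On the surface $\gamma_1=0$, put $\eta=-g_2/\Omega$. Equation (5) becomes

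$$
\Lambda_1=\Omega\eta(3-2\eta)+g_1(1-2\eta),\qquad\frac{\Lambda_0}{\Omega D}=\eta^2(2-\eta)+\frac{g_1}{\Omega}(1-2\eta+2\eta^2)-\eta\frac{g_1^2}{\Omega^2}.
$$

Both are positive if $\eta\le1/2$ and $\eta g_1\le\Omega/2$. This includes the quartic points $g_1=4\eta^2\Omega/(1-\eta)$ for $\eta\le2/5$.

## V. CONCLUSION

The LWSW resonance of a coherently coupled condensate is a threshold for phonon emission, and the wave trains beyond it are unstable. With spin-orbit coupling and $\alpha_2\neq0$, small wave trains of the upper branch are unstable at all wave numbers outside a discrete set. Without spin-orbit coupling, short density waves decay too, unless $\alpha_1=\alpha_2$.

Long waves of the lower branch are robust. They remain long and small for all times, and they follow the KdV, Gardner or quartic equation on its natural time scale.

Our instability results are linear and concern extended wave trains, so the fate of short packets is not decided here. The long-wave results require (L), and they do not include a Raman detuning.

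## APPENDIX A: CONTINUATION OF THE RESONANCE

The functions $F$ and $\mathcal T$ of Sec. III D are real analytic for $k,q>0$. For $k$ in a compact interval, the zeros of $F$ lie in a compact interval of $q>0$. We use three standard facts about convergent power series [19]: factorization is unique, the Weierstrass preparation theorem holds, and coprime series remain coprime at nearby points.

Near each zero write $F=F_0F_1$, where $F_0$ collects, with their multiplicities, the irreducible factors that divide $\mathcal T$. Both factors can be taken real. The series $F_1$ and $\mathcal T$ are coprime, so their common zeros are isolated. The same factorization applies at nearby points.

Let $\mathsf n(k)$ be the number of zeros of $F_1(k,\cdot)$ with $q>0$, counted with multiplicity. Locally $F_1$ is a unit times a real monic polynomial in $q$, whose non-real roots come in conjugate pairs. The parity of $\mathsf n(k)$ is therefore locally constant, and hence constant.

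Section III D shows that $\mathsf n(k)=1$ for large $k$. So $F_1$ has a zero for every $k>0$. On a compact interval of $k$, only finitely many of these zeros are also zeros of $\mathcal T$, which proves the claim.

## APPENDIX B: PERSISTENCE OF SOLITONS

Let $\mathcal N_<$ be the part of $\mathcal N$ with unscaled wave numbers $|k|\le\sqrt\epsilon$. The $H^1$ bound gives $\|\mathcal N-\mathcal N_<\|=O(\sqrt\epsilon)$. The matrix $\mathbb K(k)$ is positive and continuous, so minimizing over $z$ and $b$ and using Eq. (19) gives

$$
Q\ge[u_1c_3-o(1)]\,\epsilon^{2\sigma+1}\|\partial_\xi\mathcal N_<\|^2 .
$$

Conservation of $K$ and $P$ then implies $\mathcal E(\mathcal N_<)\le I+o(1)$ and $\|\mathcal N_<\|^2=M_0+o(1)$, uniformly in time. It thus suffices to show that minimizing sequences are compact in $L^2$ up to translations [15].

Such a sequence $N_j$ is bounded in $H^1$, by the estimate used in Eq. (22). Since $I<0$ and $\mathcal W=O(N^3)$, $\sup|N_j|$ stays away from zero. After translations, a subsequence has a weak limit $N\neq0$, with $\|N\|^2=M'\le M_0$. The squared norm and the energy split:

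$$
\|N_j-N\|^2\to M_0-M',\qquad\mathcal E(N_j)=\mathcal E(N)+\mathcal E(N_j-N)+o(1).
$$

For any $v$ with $0<\|v\|^2=M''<M_0$, the dilated function $v(\xi M''/M_0)$ has squared norm $M_0$ and energy smaller than $(M_0/M'')\mathcal E(v)$. Hence $\mathcal E(v)>(M''/M_0)I$. If $M'<M_0$, applying this to $N$ and to $N_j-N$ gives $I>I$, a contradiction. So $M'=M_0$, the convergence is strong in $L^2$, and $N$ is a minimizer.

Wide, shallow trial functions show that $I<0$ for every $M_0$ if the first nonzero limiting coefficient is $\hat\gamma_1$, $\hat\gamma_3$, or a negative $\hat\gamma_2$. The data $\nu=\epsilon^\sigma S(\epsilon x)$, $w=z=0$, $b=b_1\nu_x$ satisfy the hypotheses of (iii).
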